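\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem*{AssH}{Assumption H}
\newtheorem*{AssC}{Assumption C}
\newcommand{\E}{\mathbf E}
\newcommand{\bZ}{\boldsymbol Z}
\newcommand{\F}{\overline F}
\newcommand{\C}{\widehat C}
\newcommand{\RV}{\mathcal{RV}}
\newcommand{\MME}{\mathrm{MME}}
\newcommand{\MES}{\mathrm{MES}}
\newcommand{\VaR}{\mathrm{VaR}}
\newcommand{\dd}{\,\mathrm d}

\title{Risk contagion under hidden regular variation\\ without integrability conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

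\begin{document}
\maketitle

\begin{abstract}
Das and Fasen found the asymptotic behavior of the Marginal Mean Excess (MME) and the Marginal Expected Shortfall (MES) under hidden regular variation and two uniform integrability conditions. We remove both conditions and determine all the behaviors that are then possible, for arbitrary margins. The known leading term is joined by two monotone remainders, each subject to an explicit bound, and every pair of such remainders occurs. This yields optimal bounds on the growth exponents and decides exactly when each integrability condition is redundant. We then consider copulas under which the minimum of the two risks is regularly varying for all regularly varying margins. For these copulas the MME is always regularly varying, and so is the MES whenever it grows polynomially. The indices are given by a variational formula. As an application we obtain exact asymptotics of both measures for the Gaussian copula with any positive correlation and identical Pareto margins of finite mean.
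\end{abstract}

\noindent\textbf{AMS subject classifications:} 60G70, 62G32, 26A12.\\
\textbf{Keywords:} asymptotic tail independence, expected shortfall, Gaussian copula, hidden regular variation, mean excess, systemic risk.

\section{Introduction}

Two heavy-tailed risks may be asymptotically tail independent and still affect each other considerably: as one of them grows, the conditional mean of the other can tend to infinity. The speed of this growth is of interest in the assessment of systemic risk, where $Z_1$ is the loss of an institution and $Z_2$ is the loss of the market. We study it through the following two measures.

\begin{Definition}
Let $\bZ=(Z_1,Z_2)\in[0,\infty)^2$ with $\E Z_1<\infty$, let $0<p<1$, and let $t=\VaR_{1-p}(Z_2)=\inf\{x:\Pr(Z_2>x)\le p\}$. The \emph{Marginal Mean Excess} and the \emph{Marginal Expected Shortfall} are
\[
\MME(p)=\E[(Z_1-t)_+\mid Z_2>t],\qquad \MES(p)=\E[Z_1\mid Z_2>t].
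\]
\end{Definition}

Under tail dependence, Cai, Einmahl, de Haan and Zhou \cite{CEHZ} showed that the MES has the order of $\VaR_{1-p}(Z_1)$. Das and Fasen \cite[Theorems 3.1 and 3.5]{DF} treated asymptotically independent risks with a hidden limit measure $\nu_0$. Write $\F_1,\F_2,\F_0$ for the tails of $Z_1$, $Z_2$ and $\min(Z_1,Z_2)$. Their result is that, as $p\downarrow0$,
\begin{equation}\label{eq:DF}
\MME(p)\sim I_+\frac{t\F_0(t)}{\F_2(t)},\qquad
\MES(p)\sim (I_++I_-)\frac{t\F_0(t)}{\F_2(t)},
\end{equation}
where
\begin{equation}\label{eq:I}
I_+=\int_1^\infty\nu_0((x,\infty)\times(1,\infty))\dd x,\qquad
I_-=\int_0^1\nu_0((x,\infty)\times(1,\infty))\dd x .
\end{equation}
The first relation requires a uniform integrability condition (B1), and the second requires a further condition (B2). These conditions say that only values of $Z_1$ of order $t$ matter, and they are equivalent to the conclusions; see Section~\ref{sec:ass}. They exclude the MES under the Gaussian copula, as is pointed out in \cite{DF}.

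Cai and Musta \cite{CM} and Das and Fasen-Hartmann \cite{DF2} proved versions of \eqref{eq:DF} in terms of the copula. Kulik and Soulier \cite{KS} obtained a related result in the conditional extreme value model. Each of these papers also fixes one scale for $Z_1$ and imposes conditions which make the other scales negligible. Hua and Joe \cite[Section 3.4]{HJ} computed the MES for particular copulas with Pareto margins. Non-asymptotic bounds under dependence uncertainty are given in \cite{CFL}. Two questions remain: what does hidden regular variation imply by itself, and what is the growth rate when (B1) or (B2) fails?

Theorem~\ref{thm:main} answers the first question. It lists, up to asymptotic equivalence, all pairs consisting of an MME and an MES that are compatible with given tails $\F_0,\F_1,\F_2$ and a given $\nu_0$. The margins need not be regularly varying, and $I_\pm$ may be infinite. It follows that (B1) is redundant if and only if $\F_1=O(\F_0)$, and that (B2) is redundant if and only if $\F_2=O(\F_0)$. If $\F_i$ is regularly varying with index $-\alpha_i$, the growth exponent of the MES in $1/p$ lies between
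\[
1-\frac{\alpha_0-1}{\alpha_2}\qquad\text{and}\qquad
\max\Big\{\frac1{\alpha_0},\ 1-\frac{\alpha_0}{\alpha_2}\Big(1-\frac1{\alpha_1}\Big)\Big\},
\]
and every positive value strictly in between occurs. The exponent in \eqref{eq:DF} is the lower end of this range.

For the second question we use the function $\kappa$ of Wadsworth and Tawn \cite{WT}, for which the survival copula satisfies $\C(p^\tau,p)=p^{\kappa(\tau)+o(1)}$. We assume that the copula makes $\min(Z_1,Z_2)$ regularly varying for all regularly varying margins. Theorem~\ref{thm:rv} then shows, with no uniform integrability condition, that the MME and the MES are regularly varying in $1/p$ with indices
\[
\max_{\tau\ge\alpha_1/\alpha_2}\Big\{1+\frac\tau{\alpha_1}-\kappa(\tau)\Big\}
\qquad\text{and}\qquad
\sup_{\tau>0}\Big\{1+\frac\tau{\alpha_1}-\kappa(\tau)\Big\},
\]
the latter provided it is positive. The exponents in \cite{DF} and \cite{CM} are the values of the same expression at $\tau=\alpha_1/\alpha_2$ and at $\tau=1$. On the logarithmic scale such formulas are instances of the Laplace principle; see \cite{NW,Tankov} for this approach to weak tail dependence. The use of Laplace's method for conditional tail expectations goes back, to our knowledge, to \cite{HJ}. Regular variation, on which extrapolation rests, is a stronger conclusion. It does not follow from regular variation along each power curve separately (Example~\ref{ex:unif}).

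Section~\ref{sec:prelim} contains notation and assumptions. The two questions are treated in Sections~\ref{sec:hrv} and~\ref{sec:cop}. Section~\ref{sec:ex} deals with the Gaussian copula and with counterexamples, and Section~\ref{sec:concl} concludes. We write $\E[X;A]$ for $\E[X\mathbf 1_A]$, and $f\sim g$ for $f/g\to1$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Regular variation}

We write $f\in\RV_\gamma$ if $f(ty)/f(t)\to y^\gamma$ as $t\to\infty$ for every $y>0$. We use the following standard facts from \cite[Chapter 1]{BGT}. The convergence is locally uniform in $y$, and $f(t)=t^{\gamma+o(1)}$. If $\gamma<0$, then $f$ is asymptotic to a continuous decreasing function, and its generalized inverse is regularly varying at $0$ with index $1/\gamma$. If $\gamma<-1$, then $\int_t^\infty f(x)\dd x\sim tf(t)/(-\gamma-1)$ by Karamata's theorem, which has an analogue at $0$.

Put $\F(x,y)=\Pr(Z_1>x,Z_2>y)$, so that $\F_0(t)=\F(t,t)$. Let $Q_i(v)=\inf\{x\ge0:\F_i(x)\le v\}$. Then $Q_i(v)>x$ if and only if $\F_i(x)>v$. On an enlarged probability space we may write $Z_i=Q_i(W_i)$, $i=1,2$, with $W_i$ uniform on $(0,1)$; see \cite{Ru}. For $i=0,1$ and $v\in[0,1]$ define
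\[
\Psi_i(v)=\int_0^vQ_i(w)\dd w=\int_0^\infty\min(\F_i(x),v)\dd x .
\]
For every event $B$ we have the classical rearrangement bounds
\begin{equation}\label{eq:HL}
\E[Z_1;B]\le\Psi_1(\Pr(B)),\qquad \E[\min(Z_1,Z_2);B]\le\Psi_0(\Pr(B)).
\end{equation}
We work with the functions $h(t)=t\F_0(t)$ and
\begin{equation}\label{eq:M}
M_+(t)=\int_t^\infty\F(x,t)\dd x,\qquad M_-(t)=\int_0^t\F(x,t)\dd x,\qquad S=M_++M_- .
\end{equation}
Thus $S(t)=\E[Z_1;Z_2>t]$, and at $t=Q_2(p)$,
\begin{equation}\label{eq:link}
\MME(p)=M_+(t)/\F_2(t),\qquad \MES(p)=S(t)/\F_2(t).
\end{equation}
Quantities belonging to another vector $\bZ'$ carry a prime.

\subsection{Assumptions}\label{sec:ass}

\begin{AssH}
$\E Z_1<\infty$, $\F_0\in\RV_{-\alpha_0}$ with $\alpha_0>1$, and there is a measure $\nu_0$ on $(0,\infty)^2$ such that
\[
\lim_{t\to\infty}\frac{\F(tx,ty)}{\F_0(t)}=g(x,y):=\nu_0((x,\infty)\times(y,\infty)),\qquad x,y>0 .
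\]
\end{AssH}

The last requirement is regular variation on the cone $(0,\infty)^2$, as in \cite{DF,Resnick}. Note that $g(x,y)\ge\max(x,y)^{-\alpha_0}$, so $I_\pm>0$, and that $g(r,1)+g(1,r)\to0$ as $r\to\infty$. Fatou's lemma gives
\begin{equation}\label{eq:fatou}
\liminf_{t\to\infty}M_\pm(t)/h(t)\ge I_\pm .
\end{equation}
By Karamata's theorem, $\Psi_0$ is regularly varying at $0$ with index $1-1/\alpha_0>0$, and
\begin{equation}\label{eq:kar}
\int_t^\infty\F_0(x)\dd x\sim\frac{h(t)}{\alpha_0-1},\qquad
\Psi_0(v)\sim\frac{\alpha_0\,vQ_0(v)}{\alpha_0-1},\qquad
\Psi_0(\F_0(t))\sim\frac{\alpha_0\,h(t)}{\alpha_0-1}.
\end{equation}

The conditions of \cite{DF}, which we do \emph{not} assume, are
\[
\text{(B1)}\ \ \lim_{r\to\infty}\limsup_{t\to\infty}\int_r^\infty\frac{\F(tx,t)}{\F_0(t)}\dd x=0,\qquad
\text{(B2)}\ \ \lim_{r\to\infty}\limsup_{t\to\infty}\int_0^{1/r}\frac{\F(tx,t)}{\F_0(t)}\dd x=0 .
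\]
By bounded convergence on $[1/r,r]$, (B1) holds if and only if $I_+<\infty$ and $M_+\sim I_+h$. Likewise (B2) holds if and only if $I_-<\infty$ and $M_-\sim I_-h$. Since $I_+\ge\int_1^\infty x^{-\alpha_0}\dd x$, condition (B1) forces $\alpha_0>1$. So every vector covered by the theorems of \cite{DF} satisfies Assumption~H.

\begin{Definition}
A vector $\bZ'\in[0,\infty)^2$ has the same \emph{tail data} as $\bZ$ if, as $t\to\infty$, we have $\F_i'(t)\sim\F_i(t)$ for $i=1,2$ and $\F'(tx,ty)\sim\F(tx,ty)$ for all $x,y>0$.
\end{Definition}

Such a vector inherits Assumption~H with the same $\nu_0$. If $\bZ$ is regularly varying on $[0,\infty)^2\setminus\{0\}$, then by inclusion and exclusion so is $\bZ'$, with the same scaling function and limit measure. Hence neither multivariate nor hidden regular variation distinguishes $\bZ'$ from $\bZ$.

Our second assumption concerns a survival copula $\C$ of $\bZ$, that is, a copula with $\F(x,y)=\C(\F_1(x),\F_2(y))$.

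\begin{AssC}
$\C>0$ on $(0,1]^2$, and $t\mapsto\C(\overline G_1(t),\overline G_2(t))$ is regularly varying whenever $\overline G_1,\overline G_2$ are distribution tails that are regularly varying with negative indices.
\end{AssC}

For Pareto tails alone this is the assumption of \cite{WT} on the interior rays. Allowing all regularly varying tails forces uniformity.

\begin{Lemma}\label{lem:unif}
Let $\C>0$ on $(0,1]^2$ and $\phi(u,s)=-\log\C(e^{-u},e^{-s})$. Assumption~C holds if and only if there is a continuous function $\kappa$ on $(0,\infty)$ such that, for every $a>0$,
\begin{equation}\label{eq:U}
\phi(\tau(s+a),s+a)-\phi(\tau s,s)\to a\kappa(\tau)\qquad(s\to\infty)
\end{equation}
locally uniformly in $\tau>0$. In that case, if $\F_i\in\RV_{-\alpha_i}$ with $\alpha_i>0$, $i=1,2$, then for every $y>1$,
\begin{equation}\label{eq:ray}
\frac{\F((ty)^\lambda,ty)}{\F(t^\lambda,t)}\to y^{-K(\lambda)}\quad(t\to\infty),\qquad K(\lambda):=\alpha_2\,\kappa(\lambda\alpha_1/\alpha_2),
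\end{equation}
locally uniformly in $\lambda>0$.
\end{Lemma}

\begin{proof}
Suppose Assumption~C holds. The tails $t^{-\tau}$ and $t^{-1}$ give \eqref{eq:U} for each fixed $\tau$, which defines $\kappa$. Continuity of $\kappa$ and local uniformity both follow if we show that
\[
\Delta_n:=\phi(\tau_n(s_n+a),s_n+a)-\phi(\tau_ns_n,s_n)\to a\kappa(\tau)
\]
whenever $\tau_n\to\tau>0$ and $s_n\to\infty$. By the subsequence criterion we may assume $s_1\ge2a$ and $s_{n+1}\ge8s_n$. Let $\Lambda$ be the continuous function which equals $\tau_n$ on $[s_n,s_n+a]$, equals $\tau$ outside $\bigcup_n(s_n/2,2s_n)$, and is linear on the remaining intervals. On $(s_n/2,2s_n)$ we have $|s\Lambda'(s)|\le4|\tau_n-\tau|$. Hence the derivative of $u(s)=s\Lambda(s)$ tends to $\tau$, and $e^{-u(\log t)}$ agrees for large $t$ with a tail in $\RV_{-\tau}$. By Assumption~C, $\phi(u(s+a),s+a)-\phi(u(s),s)$ has a limit as $s\to\infty$. Along $s=2s_n$ this limit is $a\kappa(\tau)$, and at $s=s_n$ the expression equals $\Delta_n$.

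Conversely, suppose \eqref{eq:U} holds. Let $s_n\to\infty$, $\tau_n:=u_n/s_n\to\tau>0$, $\tilde s_n-s_n\to a>0$ and $\tilde u_n-u_n\to\tau a$. For $0<\epsilon<a$ and large $n$, the point $(\tilde u_n,\tilde s_n)$ lies coordinatewise between the two points $(s_n+a\pm\epsilon)(\tau_n,1)$. Since $\phi$ is monotone, it follows that
\[
\phi(\tilde u_n,\tilde s_n)-\phi(u_n,s_n)\to a\kappa(\tau).
\]
Given $t_n\to\infty$ and $\lambda_n\to\lambda>0$, apply this to $u_n=-\log\F_1(t_n^{\lambda_n})$ and $s_n=-\log\F_2(t_n)$, with $\tilde u_n,\tilde s_n$ obtained by replacing $t_n$ by $t_ny$. Here $\tau=\lambda\alpha_1/\alpha_2$ and $a=\alpha_2\log y$. This proves \eqref{eq:ray}. As the margins were arbitrary, the case $\lambda=1$ gives Assumption~C.
\end{proof}

\section{Asymptotic behavior of the MME and the MES}

\subsection{All behaviors compatible with hidden regular variation}\label{sec:hrv}

Assumption~H is in force throughout this subsection.

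\begin{Definition}\label{def:adm}
Consider non-increasing right-continuous functions $R:[0,\infty)\to[0,\infty)$. We write
\begin{align*}
R\in\mathcal R_+&\quad\text{if, for every $\epsilon\in(0,1)$,}\quad R(t)\le\Psi_1(\epsilon\F_0(t))\text{ for all large }t,\\
R\in\mathcal R_-&\quad\text{if}\quad R(t)=o\big(\Psi_0(\F_2(t))\big).
\end{align*}
For either sign, a function $m$ is \emph{$\pm$-admissible} if there is $R\in\mathcal R_\pm$ such that
\[
m\sim I_\pm h+R\quad\text{in the case }I_\pm<\infty,\qquad\qquad
m\sim R\ \text{ and }\ m/h\to\infty\quad\text{in the case }I_\pm=\infty .
\]
\end{Definition}

By \eqref{eq:kar}, the condition for $\mathcal R_-$ reads $R=o(\F_2\,Q_0(\F_2))$. If $\F_1\in\RV_{-\alpha_1}$ with $\alpha_1>1$, the condition for $\mathcal R_+$ reads $R=o(\F_0\,Q_1(\F_0))$.

\begin{Theorem}\label{thm:main}
Let $\bZ$ satisfy Assumption~H.
\begin{enumerate}[(a)]
\item If $\bZ'$ has the same tail data as $\bZ$, in particular if $\bZ'=\bZ$, then $M_+'$ is $+$-admissible and $M_-'$ is $-$-admissible.
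\item If $m_+$ is $+$-admissible and $m_-$ is $-$-admissible, then there is a vector $\bZ'$ with the same tail data as $\bZ$ such that $M_+'\sim m_+$ and $M_-'\sim m_-$.
\end{enumerate}
\end{Theorem}

The proof separates a slowly opening cone around the diagonal from the two regions outside it. For a finite measure $\xi$ on $[0,\infty)^2$, define $M_\pm^\xi$ and $S^\xi$ by \eqref{eq:M}, with $\xi(z_1>x,z_2>t)$ in place of $\F(x,t)$. For an event $A$, the superscript $A$ refers to $\xi=\Pr(\{\bZ\in\cdot\}\cap A)$. We have $M_-^\xi(t)\le t\,\xi(z_2>t)$ and $M_+^\xi(t)\le\int_t^\infty\xi(z_1>x)\dd x$. Together with \eqref{eq:kar} this gives
\begin{align}
\xi(z_2>t)=o(\F_0(t))&\quad\Longrightarrow\quad M_-^\xi=o(h),\quad M_+^\xi=S^\xi+o(h),\label{eq:n1}\\
\xi(z_1>t)=o(\F_0(t))&\quad\Longrightarrow\quad M_+^\xi=o(h),\quad M_-^\xi=S^\xi+o(h).\label{eq:n2}
\end{align}

\begin{Lemma}\label{lem:cone}
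Let $\omega(t)\to\infty$ and $0\le v(t)=o(\F_0(t))$. There is a partition of the sample space into events $A_0,A_+,A_-$ such that
\begin{enumerate}[(i)]
\item $\Pr(A_+,Z_2>t)+\Pr(A_-,Z_1>t)=o(\F_0(t))$;
\item $M_\pm^{A_0}/h\to I_\pm$ and $M_\pm^{A_0}=o(\omega h)$;
\item $\E[Z_1;B_t\setminus A_+]=o(h(t))$ for any events $B_t$ with $\Pr(B_t)\le v(t)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For $k\in\mathbb N$ let $D_k=\{\max(Z_1,Z_2)\le k\min(Z_1,Z_2)\}$. The probability $\Pr(D_k,Z_1>tx,Z_2>t)$ is at most $\F(tx,t)$ and at most $\F_0(t\max(x,1)/k)$. Use the first bound for $x\in[1/r,r]$ and the second elsewhere. For every $r\ge1$, the numbers $c_k^\pm=\limsup_{t\to\infty} M_\pm^{D_k}(t)/h(t)$ then satisfy
\[
c_k^+\le\int_1^rg(x,1)\dd x+\frac{k^{\alpha_0}r^{1-\alpha_0}}{\alpha_0-1},\qquad
c_k^-\le\int_{1/r}^1g(x,1)\dd x+\frac{k^{\alpha_0}}r .
\]
So $c_k^\pm$ is finite and at most $I_\pm$. Moreover $\Psi_0(v(t))=o(h(t))$ by \eqref{eq:kar}, and $S(t)\to0$. We can therefore choose $1\le t_1<t_2<\dots\to\infty$ recursively so that $S(t_{k+1})\le\F_0(t_k)$ and, for all $t\ge t_k$ and both signs,
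\begin{equation}\label{eq:tk}
M_\pm^{D_{k+1}}(t)\le\Big(c_{k+1}^\pm+\frac1k\Big)h(t),\qquad
\omega(t)\ge k(c^\pm_{k+1}+1),\qquad
\Psi_0(v(t))\le\frac{h(t)}{k^2}.
\end{equation}
Let $a=1$ on $[0,t_1]$ and $a=k$ on $(t_k,t_{k+1}]$. Put
\[
A_+=\{Z_1>a(Z_2)Z_2\},\qquad A_-=\{Z_2>a(Z_2)Z_1\},\qquad A_0=(A_+\cup A_-)^c .
\]

The sum in (i) is at most $\F(a(t)t,t)+\F(t,a(t)t)$. After division by $\F_0(t)$, its upper limit is at most $g(r,1)+g(1,r)$ for every $r$. This proves (i).

Now let $t_k\le t<t_{k+1}$. We have $A_0\subset D_{k+1}\cup\{Z_2>t_{k+2}\}$ and
\[
\E[Z_1;Z_2>t_{k+2}]\le\F_0(t_{k+1})\le h(t)/t .
\]
Hence $M_\pm^{A_0}(t)\le(c_{k+1}^\pm+1/k+1/t)h(t)$. This gives $\limsup M_\pm^{A_0}/h\le I_\pm$ and, by \eqref{eq:tk}, $M_\pm^{A_0}=o(\omega h)$. By (i), $\Pr(A_0,Z_1>tx,Z_2>t)/\F_0(t)\to g(x,1)$, so Fatou's lemma completes the proof of (ii).

Outside $A_+$ we have $Z_1\le a(Z_2)\min(Z_1,Z_2)$. By \eqref{eq:HL} and \eqref{eq:tk},
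\[
\E[Z_1;B_t\setminus A_+]\le(k+1)\Psi_0(v(t))+\E[Z_1;Z_2>t_{k+2}]\le\Big(\frac{k+1}{k^2}+\frac1t\Big)h(t),
\]
which proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Near $0$ the function $\Psi_1$ is continuous and strictly increasing, with $\Psi_1(0)=0$. So a function $R$ as in Definition~\ref{def:adm} lies in $\mathcal R_+$ exactly when, for large $t$,
\begin{equation}\label{eq:v}
R(t)=\Psi_1(v(t)),
\end{equation}
where $v:[0,\infty)\to[0,1]$ is non-increasing, right-continuous and $o(\F_0)$.

(a) If $\bZ'$ has the same tail data as $\bZ$, then $h'\sim h$, and the second formula for $\Psi_i$ shows that $\Psi_i'(v)\sim\Psi_i(v)$ as $v\downarrow0$. By \eqref{eq:v} and the regular variation of $\Psi_0$, the two vectors have the same admissible functions. We may therefore assume $\bZ'=\bZ$.

Let $\omega(t)$ be the minimum of $t$ and of those ratios $M_\pm(t)/h(t)$ for which $I_\pm=\infty$. It tends to infinity by \eqref{eq:fatou}. Apply Lemma~\ref{lem:cone} with this $\omega$ and $v=0$, and put $R_\pm=S^{A_\pm}$. These functions are non-increasing and right-continuous. By (i), \eqref{eq:n1} and \eqref{eq:n2},
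\[
M_\pm=M_\pm^{A_0}+R_\pm+o(h).
\]
By (ii), $M_\pm\sim I_\pm h+R_\pm$ if $I_\pm<\infty$, and $M_\pm\sim R_\pm$ if $I_\pm=\infty$. From \eqref{eq:HL} and (i) we get $R_+\in\mathcal R_+$. Given $\epsilon>0$, choose $x_0$ such that $\Pr(A_-,Z_1>x)\le\epsilon\F_0(x)$ for $x\ge x_0$. Then, for large $t$,
\begin{align*}
R_-(t)&\le x_0\F_2(t)+\int_0^\infty\min(\epsilon\F_0(x),\F_2(t))\dd x\\
&=x_0\F_2(t)+\epsilon\Psi_0(\F_2(t)/\epsilon)=(\epsilon^{1/\alpha_0}+o(1))\Psi_0(\F_2(t)).
\end{align*}
Hence $R_-\in\mathcal R_-$.

(b) Let $R_\pm\in\mathcal R_\pm$ belong to $m_\pm$, and let $v$ represent $R_+$ as in \eqref{eq:v}. Let $\omega(t)$ be the minimum of $t$ and of those ratios $m_\pm(t)/h(t)$ for which $I_\pm=\infty$. Apply Lemma~\ref{lem:cone} with these $\omega$ and $v$.

\textbf{Step 1.} We produce $R_+$ by rearranging mass. Write $Z_1=Q_1(W_1)$ and let $Y=\inf\{y\ge0:v(y)\le W_1\}$. Then $\{Y>t\}=\{W_1<v(t)\}$. Hence $\Pr(Y>t)=v(t)$, and $\E[Z_1;Y>t]=R_+(t)$ for large $t$. Define
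\[
\widetilde\bZ=\bZ\ \text{ on }A_0,\qquad \widetilde\bZ=(Z_1,Y)\ \text{ on }A_+,\qquad \widetilde\bZ=(0,Z_2)\ \text{ on }A_- .
\]
By (i) and $v=o(\F_0)$, this changes each of $\F_1(t)$, $\F_2(t)$ and $\F(tx,ty)$ by $o(\F_0(t))$. So the tail data are unchanged. By (iii), $\E[Z_1;A_+,Y>t]=R_+(t)+o(h(t))$. Now \eqref{eq:n1} gives
\[
\widetilde M_+=M_+^{A_0}+R_++o(h),\qquad \widetilde M_-=M_-^{A_0}+o(h).
\]

\textbf{Step 2.} We produce $R_-$ by adding mass on a curve. The function $\chi(y)=Q_0(\F_2(y-))$ is non-decreasing and tends to infinity. For large $y_0$, let $\xi$ be the image of the measure $-\mathrm dR_-(y)/\chi(y)$ on $(y_0,\infty)$ under $y\mapsto(\chi(y),y)$. For $t\ge y_0$ we have $S^\xi(t)=R_-(t)$ and, by \eqref{eq:kar},
\begin{equation}\label{eq:xi2}
\xi(z_2>t)\le R_-(t)/Q_0(\F_2(t))=o(\F_2(t)).
\end{equation}
If $\chi(y)>x$, then $\F_2(y-)<\F_0(x)$, and so $y>y_x:=Q_2(\F_0(x))$. Since $y_x\to\infty$ and $\F_2(y_x)\le\F_0(x)$, it follows from \eqref{eq:xi2} that
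\begin{equation}\label{eq:xi1}
\xi(z_1>x)\le\xi(z_2>y_x)=o(\F_0(x)).
\end{equation}

\textbf{Step 3.} By \eqref{eq:xi2} we can choose $y_0$ so that $\xi$ has total mass at most $1/2$. Remove the same amount of mass from the law of $\widetilde\bZ$ on a bounded set, and add $\xi$. Let $\bZ'$ have the resulting law. By \eqref{eq:xi2} and \eqref{eq:xi1}, it has the same tail data as $\bZ$. By Step~1 and \eqref{eq:n2}, $M_\pm'=M_\pm^{A_0}+R_\pm+o(h)$. By (ii), this is asymptotic to $m_\pm$.
\end{proof}

\begin{Corollary}\label{cor:B}
Let $\bZ$ satisfy Assumption~H. Every vector with the tail data of $\bZ$ satisfies (B1) if and only if $\F_1=O(\F_0)$. Every such vector satisfies (B2) if and only if $\F_2=O(\F_0)$.
\end{Corollary}

\begin{proof}
If $\F_1=O(\F_0)$, the bound $\F(tx,t)\le\F_1(tx)$ shows that the upper limit in (B1) is $O(r^{1-\alpha_0})$. If $\F_2=O(\F_0)$, the bound $\F(tx,t)\le\F_2(t)$ shows that the upper limit in (B2) is $O(1/r)$. Both hypotheses depend only on the tail data.

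Suppose $\F_1/\F_0$ is unbounded. For each $k$ there are arbitrarily large $s_k$ with $\F_1(ks_k)\ge\F_0(s_k)/k$, and hence with $\Psi_1(\F_0(s_k)/k)\ge h(s_k)$. If instead $\F_2/\F_0$ is unbounded, then by \eqref{eq:kar} there are arbitrarily large $s_k$ with $\Psi_0(\F_2(s_k))\ge kh(s_k)$. In either case choose $0=s_0<s_1<\dots\to\infty$ with $h(s_1)>h(s_2)>\cdots$, and put $R=h(s_k)$ on $[s_{k-1},s_k)$. By monotonicity, $R\in\mathcal R_+$ in the first case and $R\in\mathcal R_-$ in the second. Also $\limsup R/h\ge1$. If the corresponding $I_\pm$ is infinite, the condition already fails for $\bZ$. Otherwise apply Theorem~\ref{thm:main}(b) with $m_\pm=I_\pm h+R$ and $m_\mp=M_\mp$.
\end{proof}

\begin{Remark}
The definition of hidden regular variation in \cite{DF} entails $(\F_1+\F_2)/\F_0\to\infty$. In that setting there are therefore no tail data which, by themselves, imply the formula for the MES in \eqref{eq:DF}.
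\end{Remark}

For regularly varying margins the examples can be given exactly the prescribed margins, so that only the copula changes.

\begin{Corollary}\label{cor:exp}
Let $\bZ$ satisfy Assumption~H, and let $\F_i\in\RV_{-\alpha_i}$ with $\alpha_1\ge1$ and $\alpha_2>0$. Put
\[
\theta_0=1-\frac{\alpha_0-1}{\alpha_2},\qquad
\theta_+=1-\frac{\alpha_0}{\alpha_2}\Big(1-\frac1{\alpha_1}\Big),\qquad
\theta_-=\frac1{\alpha_0}.
\]
\begin{enumerate}[(a)]
\item As $p\downarrow0$,
\[
p^{-\theta_0+o(1)}\le\MME(p)\le p^{-\theta_++o(1)},\qquad
p^{-\theta_0+o(1)}\le\MES(p)\le p^{-\max(\theta_+,\theta_-)+o(1)} .
\]
\item Let $U\in\RV_\theta$. If $\theta_0<\theta<\theta_+$, some vector with the same margins and tail data as $\bZ$ has $\MME(p)\sim U(1/p)$. If $\max(0,\theta_0)<\theta<\max(\theta_+,\theta_-)$, some such vector has $\MES(p)\sim U(1/p)$.
\end{enumerate}
\end{Corollary}

\begin{proof}
At $t=Q_2(p)$ we have $\F_2(t)\sim p$. The functions $h(t)/p$, $\Psi_1(\F_0(t))/p$ and $\Psi_0(\F_2(t))/p$ are regularly varying in $1/p$ with indices $\theta_0$, $\theta_+$ and $\theta_-$, and the first is the smallest of the three. So (a) follows from Theorem~\ref{thm:main}(a).

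For (b) let $m(t)=\F_2(t)U(1/\F_2(t))$. This function is regularly varying with a negative index which exceeds that of $h$. It is $+$-admissible if $\theta<\theta_+$, and $-$-admissible if $\theta<\theta_-$. For either sign there is also an admissible function which is $o(m)$: take $I_\pm h$ if $I_\pm<\infty$, and $\min(M_\pm(t),h(t)\log t)$ otherwise. Theorem~\ref{thm:main}(b) thus gives a vector $\bZ'$ with the tail data of $\bZ$ and with $M_+'\sim m$, respectively $S'\sim m$.

To correct the margins, write $Z_i'=Q_i'(W_i')$ and put $Z_i''=Q_i(W_i')$. For $c>1$ and large $x$ we have $\F_i'(cx)\le\F_i(x)\le\F_i'(x/c)$. Hence, for all large $x$ and $y$,
\[
\F'(cx,cy)\le\F''(x,y)\le\F'(x/c,y/c).
\]
So $\bZ''$ has the same tail data, and $c^{-1}M_+'(ct)\le M_+''(t)\le cM_+'(t/c)$ for large $t$. The same bounds hold for $S''$ in terms of $S'$, up to an error $O(\F_2(t))$, which is $o(m(t))$ when $\theta>0$. Since $m$ is regularly varying, letting $c\downarrow1$ completes the proof.
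\end{proof}

For instance, the estimates $\alpha_1=2.39$, $\alpha_2=2.46$ and $\alpha_0=2.86$ obtained for equity returns in \cite[Section 5.3]{DF} give $\theta_0\approx0.24$, $\theta_+\approx0.32$ and $\theta_-\approx0.35$.

\subsection{The growth rate in terms of the copula}\label{sec:cop}

We now replace Assumption~H by Assumption~C.

\begin{Theorem}\label{thm:rv}
Let Assumption~C hold, and let $\F_i\in\RV_{-\alpha_i}$ with $\alpha_1>1$ and $\alpha_2>0$. With $\kappa$ as in Lemma~\ref{lem:unif}, put
\[
\theta_{\MME}=\max_{\tau\ge\alpha_1/\alpha_2}\Big\{1+\frac\tau{\alpha_1}-\kappa(\tau)\Big\},\qquad
\theta_{\MES}=\sup_{\tau>0}\Big\{1+\frac\tau{\alpha_1}-\kappa(\tau)\Big\}.
\]
\begin{enumerate}[(a)]
\item The function $x\mapsto\MME(1/x)$ belongs to $\RV_{\theta_{\MME}}$.
\item If $\theta_{\MES}>0$, then $x\mapsto\MES(1/x)$ belongs to $\RV_{\theta_{\MES}}$.
\item If $\theta_{\MES}\le0$, then $\MES(p)\le p^{o(1)}$. If also $Z_1\ge1$, as in \cite{DF}, then $\MES(p)=p^{o(1)}$.
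\end{enumerate}
\end{Theorem}

\begin{proof}
Put $H_\lambda(t)=t^\lambda\F(t^\lambda,t)$ and $f(\lambda)=\lambda-K(\lambda)$. By \eqref{eq:ray}, $\log H_\lambda(t)/\log t\to f(\lambda)$. This convergence is locally uniform, because $\F(t^\lambda,t)$ is monotone in $\lambda$ and $K$ is continuous. Comparison with the margins gives $f(\lambda)\le\min\{\lambda-\alpha_2,-\lambda(\alpha_1-1)\}$ and, for $\lambda_1,\lambda_2>0$,
\begin{equation}\label{eq:ends}
\int_0^{t^{\lambda_1}}\F(x,t)\dd x\le t^{\lambda_1-\alpha_2+o(1)},\qquad
\int_{t^{\lambda_2}}^\infty\F(x,t)\dd x\le t^{-\lambda_2(\alpha_1-1)+o(1)} .
\end{equation}
The substitution $x=t^\lambda$ gives
\begin{equation}\label{eq:mid}
\int_{t^{\lambda_1}}^{t^{\lambda_2}}\F(x,t)\dd x=\log t\int_{\lambda_1}^{\lambda_2}H_\lambda(t)\dd\lambda .
\end{equation}

For (a) let $T=M_+$ and $J=[1,\infty)$. For (b) let $T=S$ and $J=(0,\infty)$. With $f^*=\sup_Jf$, the claimed index equals $1+f^*/\alpha_2$. By \eqref{eq:link} it suffices to prove $T\in\RV_{f^*}$.

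In (a) take $\lambda_1=1$. In (b) we have $f^*>-\alpha_2$, and we take $\lambda_1>0$ with $\lambda_1-\alpha_2<f^*$. In both cases take $\lambda_2>\lambda_1$ with $-\lambda_2(\alpha_1-1)<f^*$. Then $f^*$ is attained, and all maximizers in $J$ lie in $J_0=[\lambda_1,\lambda_2]$. Let $O$ be a relatively open subset of $J_0$ containing all of them. The integral of $H_\lambda(t)$ over $O$ is $t^{f^*+o(1)}$. The integral over the compact set $J_0\setminus O$, and those terms of \eqref{eq:ends} which contribute to $T$, are at most $t^{f^*-\delta}$ for some $\delta>0$ and all large $t$. Therefore
\begin{equation}\label{eq:loc}
T(t)\sim\log t\int_OH_\lambda(t)\dd\lambda .
\end{equation}
Choose $O=\{\lambda\in J_0:f(\lambda)>f^*-\epsilon\}$. For $y>1$, \eqref{eq:ray} shows that $H_\lambda(ty)/H_\lambda(t)\to y^{f(\lambda)}$ uniformly on $O$. So
\[
y^{f^*-\epsilon}\le\liminf_{t\to\infty}\frac{T(ty)}{T(t)}\le\limsup_{t\to\infty}\frac{T(ty)}{T(t)}\le y^{f^*}.
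\]
Letting $\epsilon\downarrow0$ proves (a) and (b).

In (c) we have $f\le-\alpha_2$. For any $\lambda_1>0$ and large $\lambda_2$, \eqref{eq:ends} and \eqref{eq:mid} give $S(t)\le t^{\lambda_1-\alpha_2+o(1)}$. This proves the upper bound. If $Z_1\ge1$, then $\MES(p)\ge1$.
\end{proof}

\begin{Remark}\label{rem:smooth}
Here $\alpha_0=K(1)$, so the exponent $\theta_0$ in \eqref{eq:DF} is the value of $1+\tau/\alpha_1-\kappa(\tau)$ at $\tau_0=\alpha_1/\alpha_2$. If $\kappa$ is differentiable at $\tau_0$, then $\theta_{\MES}>\theta_0$ unless $\kappa'(\tau_0)=1/\alpha_1$. Since $S\ge H_\lambda$ for every $\lambda$, the rate in \eqref{eq:DF} then understates the MES by a power of $1/p$. For identical margins this happens for all but at most one value of the tail index.
\end{Remark}

Local information at the maximizer also gives the constant. We keep the notation $T,J,f$ of the last proof and put $L(\lambda,t)=t^{K(\lambda)}\F(t^\lambda,t)$.

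\begin{Proposition}\label{prop:exact}
In case (a) or (b) of Theorem~\ref{thm:rv}, suppose $f$ has a unique maximizer $\lambda^*$ in $J$. Suppose that for some $q\ge1$ and $c_\pm>0$,
\[
f(\lambda^*)-f(\lambda^*\pm z)\sim c_\pm z^q\quad(z\downarrow0),\qquad
\log\frac{L(\lambda,t)}{L(\lambda^*,t)}=o\big(1+|\lambda-\lambda^*|(\log t)^{1/q}\big),
\]
the latter as $(\lambda,t)\to(\lambda^*,\infty)$. Then
\[
T(t)\sim\Gamma(1+1/q)\big(c_+^{-1/q}+c_-^{-1/q}\big)(\log t)^{1-1/q}\,t^{\lambda^*}\F(t^{\lambda^*},t).
\]
If $T=M_+$ and $\lambda^*=1$, the hypotheses are needed only for $\lambda\ge1$, and the term with $c_-$ is omitted.
\end{Proposition}

\begin{proof}
In \eqref{eq:loc} substitute $\lambda=\lambda^*\pm z(\log t)^{-1/q}$. The ratio $H_\lambda(t)/H_{\lambda^*}(t)$ tends to $\exp(-c_\pm z^q)$. If $O$ is small and $t$ is large, it is at most $\exp(-c_\pm z^q/2+c_\pm(1+z)/4)$, which is integrable over $z>0$. Dominated convergence gives the result.
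\end{proof}

\subsection{Illustrative models and examples}\label{sec:ex}

If $\C$ is an extreme value copula, then $\phi$ is homogeneous of order one, and \eqref{eq:U} holds with equality. Theorem~\ref{thm:rv} therefore applies to all such survival copulas, including the Marshall--Olkin family, with any regularly varying margins for which $\alpha_1>1$ and $\alpha_2>0$. We turn to the Gaussian copula. For this model the results of \cite{DF} cover only the MME, and only when $\alpha>1+\rho$.

\begin{Theorem}\label{thm:gauss}
The Gaussian copula with correlation $\rho\in(-1,1)$ satisfies Assumption~C. Suppose further that $\rho>0$ and $\F_1(x)=\F_2(x)=x^{-\alpha}$ for $x\ge1$, where $\alpha>1$. Put
\[
d=1-\frac{1-\rho^2}{\alpha},\qquad\theta=\frac{\rho^2}{\alpha-1+\rho^2}.
\]
Then, as $p\downarrow0$,
\begin{equation}\label{eq:gMES}
\MES(p)\sim\frac{(\rho/d)^{1/\alpha}}{(1-\theta)\sqrt d}\Big(4\pi\log\frac1p\Big)^{(1/\alpha-\theta)/2}p^{-\theta},
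\end{equation}
and
\[
\MME(p)\sim\begin{cases}
\MES(p),&\alpha<1+\rho,\\[2pt]
\tfrac12\MES(p),&\alpha=1+\rho,\\[2pt]
\dfrac{1+\rho}{\alpha-1-\rho}\,p^{-1-1/\alpha}\,\C(p,p),&\alpha>1+\rho .
\end{cases}
\]
\end{Theorem}

\begin{proof}
Let $(X_1,X_2)$ be standard bivariate normal with correlation $\rho$, and let $\sigma=\sqrt{1-\rho^2}$. Define $x(u)$ by $\Pr(X_1>x(u))=e^{-u}$. Mills' ratio gives, as $u\to\infty$,
\begin{equation}\label{eq:xu}
\frac{\mathrm d}{\mathrm du}x(u)^2\to2,\qquad \tfrac12x(u)^2=u-\tfrac12\log(4\pi u)+o(1).
\end{equation}

\textbf{Step 1.} Let $\tau_n\to\tau>0$ and $s_n\to\infty$, and put
\[
\psi_n(r)=-\log\Pr\big(X_1>\sqrt r\,x(\tau_ns_n),\ X_2>\sqrt r\,x(s_n)\big),\qquad r>0 .
\]
We can write $(X_1,X_2)=\sqrt{2V}\,\Theta$ with $V$ standard exponential and independent of $\Theta$. For large $n$ both thresholds are positive, and conditioning on $\Theta$ shows that $e^{-\psi_n}$ is a mixture of exponential functions of $r$. Hence $\psi_n$ is concave. By the Gaussian large deviation principle, $\psi_n(r)/s_n\to r\kappa(\tau)$, where
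\[
\kappa(\tau)=\sigma^{-2}\min\{x^2-2\rho xy+y^2:\ x\ge\sqrt\tau,\ y\ge1\}.
\]
The slope of the chord of $\psi_n$ over $[1,1+a/s_n]$ lies between the slopes over $[1,2]$ and $[1/2,1]$. So $\psi_n(1+a/s_n)-\psi_n(1)\to a\kappa(\tau)$ for every $a>0$. By \eqref{eq:xu}, replacing $s_n$ by $s_n+a$ multiplies each of $x(\tau_ns_n)^2$ and $x(s_n)^2$ by $1+(a+o(1))/s_n$. Monotonicity now gives \eqref{eq:U}, and Lemma~\ref{lem:unif} gives Assumption~C.

\textbf{Step 2.} Let $\rho>0$. Then $\kappa(\tau)=(1+\tau-2\rho\sqrt\tau)/\sigma^2$ on $[\rho^2,\rho^{-2}]$, and $\kappa(\tau)=\max(1,\tau)$ elsewhere; compare \cite{WT}. In the interior of this interval put
\[
\kappa_1=\kappa'(\tau)=\frac{1-\rho/\sqrt\tau}{\sigma^2},\qquad
\kappa_2=\kappa(\tau)-\tau\kappa'(\tau)=\frac{1-\rho\sqrt\tau}{\sigma^2}.
\]
The bivariate Mills ratio \cite{Savage} states that, as $x-\rho y\to\infty$ and $y-\rho x\to\infty$,
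\[
\Pr(X_1>x,X_2>y)\sim\frac{\sigma^3}{2\pi(x-\rho y)(y-\rho x)}\exp\Big(-\frac{x^2-2\rho xy+y^2}{2\sigma^2}\Big).
\]
Take $s=\log(1/p)$, $x=x(\tau s)$ and $y=x(s)$. Then $(x-\rho y)(y-\rho x)\sim2s\sqrt\tau\,\sigma^4\kappa_1\kappa_2$. By \eqref{eq:xu} and a Taylor expansion, the exponent is
\[
-s\kappa(\tau)+\tfrac12\kappa_1\log(4\pi\tau s)+\tfrac12\kappa_2\log(4\pi s)+o(1).
\]
Therefore, locally uniformly in $\tau\in(\rho^2,\rho^{-2})$,
\begin{equation}\label{eq:gC}
\C(p^\tau,p)\sim\frac{\tau^{(\kappa_1-1)/2}}{\sigma\kappa_1\kappa_2}\,(4\pi s)^{(\kappa_1+\kappa_2)/2-1}\,p^{\kappa(\tau)} .
\end{equation}

\textbf{Step 3.} For the given margins, $p=t^{-\alpha}$ and $f(\lambda)=\lambda-\alpha\kappa(\lambda)$. By \eqref{eq:gC}, near any $\lambda'\in(\rho^2,\rho^{-2})$ we have
\[
\log\big(L(\lambda,t)/L(\lambda',t)\big)=O(|\lambda-\lambda'|\log\log t)+o(1).
\]
So the condition on $L$ in Proposition~\ref{prop:exact} holds there for every $q$. The function $f$ increases on $(0,\rho^2]$, is strictly concave on $[\rho^2,\rho^{-2}]$, and decreases afterwards. Its unique maximizer solves $\kappa'(\lambda)=1/\alpha$, and hence is $\lambda^*=(\rho/d)^2$. At this point
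\[
1+\lambda^*/\alpha-\kappa=\theta,\qquad\kappa_1=1/\alpha,\qquad\kappa_2=1-\theta,\qquad\kappa''=\frac{\rho}{2\sigma^2(\lambda^*)^{3/2}} .
\]
Proposition~\ref{prop:exact} with $q=2$ and $c_\pm=\alpha\kappa''/2$ gives
\[
\MES(p)\sim\alpha^{-1}\sqrt{2\pi s/\kappa''}\;p^{-1-\lambda^*/\alpha}\,\C(p^{\lambda^*},p).
\]
Inserting \eqref{eq:gC} yields \eqref{eq:gMES}.

Finally, $\lambda^*-1$ has the sign of $1+\rho-\alpha$. If $\lambda^*>1$, the same computation applies to the MME. If $\lambda^*=1$, only one side of the maximizer contributes. If $\lambda^*<1$, the maximizer in $[1,\infty)$ is $1$, and Proposition~\ref{prop:exact} applies with $q=1$ and $c_+=\alpha/(1+\rho)-1$.
\end{proof}

For $\alpha=3$ and $\rho=1/2$, for example, the MES has exponent $1/9$, whereas $\theta_0=0$. The last two examples show the limits of Theorem~\ref{thm:rv}.

\begin{Example}[Uniformity cannot be dropped]\label{ex:unif}
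Start from the survival function $\max(x,y)^{-2}\min(x,y)^{-1/2}$, $x,y\ge1$. It has Pareto margins and a Marshall--Olkin survival copula, and $S(t)\le3t^{-3/2}$. Multiply this law by $1-\sum_nw_n$, where $w_n=n^{-1/2}e^{-5n/2}$, and add atoms of mass $w_n$ at $(ne^n,e^n)$, $n\ge1$.

The atoms give mass $o(t^{-5/2})$ to $\{z_2>t\}$ and mass $x^{-5/2+o(1)}$ to $\{z_1>x\}$. They are therefore negligible in both margins and in $\F(tx,ty)$. They are also negligible in $\F(t^\lambda,t)$ for every fixed $\lambda>0$. For $\lambda\le1$ this follows from the first estimate, and for $\lambda>1$ from the second, since $5\lambda/2>2\lambda+1/2$. So Assumption~H holds, and \eqref{eq:ray} holds pointwise with a continuous convex $K$. However, uniformly for $e^{n-1}\le t<e^n$,
\[
M_+(t)\sim S(t)\sim\frac{n^{1/2}e^{-3n/2}}{1-e^{-3/2}} .
\]
Hence neither the MME nor the MES is regularly varying.
\end{Example}

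\begin{Example}[Slow variation can fail in part (c)]
Let $Z_2$ have tail $y^{-2}$, $y\ge1$, and let $y_k=\exp(e^k)$. Toss an independent fair coin. On heads, let $Z_1$ be an independent copy of $Z_2$. On tails, let $Z_1=2^k$ if $y_k<Z_2\le y_{k+1}$, $k\ge1$, and $Z_1=1$ if $Z_2\le y_1$.

The contribution of the second case to $\F_1$ decays faster than every power. So $\F_1(x)\sim x^{-2}/2$, and $\F(x,y)\sim\F_1(x)\F_2(y)$ when $x,y\to\infty$ with $\log x$ and $\log y$ of the same order. By monotonicity of $\C$, Assumption~C holds with $\kappa(\tau)=1+\tau$, and $\theta_{\MES}=0$. But
\[
\E[Z_1\mid Z_2>y_k]\sim2^{k-1},\qquad \E[Z_1\mid Z_2>y_k/2]\sim\tfrac58\,2^{k-1},
\]
so the MES is not slowly varying.
\end{Example}

\section{Conclusion}\label{sec:concl}

Under hidden regular variation, the formulas of \cite{DF} are lower bounds for the MME and the MES, and Theorem~\ref{thm:main} describes exactly how they can be exceeded. The only hidden index left out is $\alpha_0=1$, where (B1) cannot hold. Under Assumption~C the true growth exponent is found by maximizing over all power curves.

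Assumption~C is sufficient for Theorem~\ref{thm:rv}; we do not claim that it is necessary. We have also not studied estimation. The extrapolation in \cite[Section 4.2]{DF} uses the exponent $\theta_0$, and Remark~\ref{rem:smooth} shows that for smooth copulas an estimator of the MES will in general have to use $\theta_{\MES}$ instead.

\end{document}
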